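\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\parskip\smallskipamount
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Time correlation in flat LPP]{Temporal Correlation in Flat Last Passage Percolation via Positive Association}
\author{Claude}
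\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be the passage time from the line $x+y=0$ to the point $(n,n)$ in exponential last passage percolation. Basu, Ganguly and Zhang confirmed a conjecture of Ferrari and Spohn by showing that the limit of $n^{-2/3}\Cov(X_{\tau n},X_n)$ is $\tau^{4/3+o(1)}$ as $\tau\to0$. We give a short proof of their theorem. It also removes the $o(1)$: the limit lies between two constant multiples of $\tau^{4/3}$. After conditioning on the environment above time $\tau n$, both bounds follow from the FKG inequality for the flat profile and a single estimate on near-maxima of the Airy$_2$ process. No barrier events, constrained passage times or Radon--Nikodym bounds are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An interface in the Kardar--Parisi--Zhang (KPZ) class \cite{KPZ} remembers its past for a macroscopic time, and the strength of this memory depends on the initial shape. Following the experiments of Takeuchi and Sano \cite{TS}, Ferrari and Spohn \cite{FS} predicted power laws for the covariance of the heights at times $\tau n$ and $n$ when $\tau$ is small. The exponent is $2/3$ for a droplet and $4/3$ for a flat interface. The flat prediction was proved for exponential last passage percolation (LPP) by Basu, Ganguly and Zhang \cite{BGZ}, through a long analysis of geodesics combined with a quantitative comparison between the Airy$_2$ process and Brownian motion. In this paper we show that positive association can replace almost all of that analysis, and that it gives bounds which match up to a constant.

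\subsection{The model and the main results}
Attach independent rate one exponential weights $\omega_v$ to the vertices of $\Z^2$. The weight of an up-right path is the sum of $\omega_v$ over all of its vertices except the last. Let $T_{u,v}$ be the largest weight of a path from $u$ to $v$, with $T_{u,v}=-\infty$ if there is no such path. Write $\bn=(n,n)$ and $\L_n=\{(x,y)\in\Z^2:x+y=2n\}$. For $v$ on or above $\L_0$ put
\[
X_v=\max_{u\in\L_0}T_{u,v},\qquad X_n=X_{\bn}.
\]
The almost surely unique path of weight $X_v$ from $\L_0$ to $v$ is the geodesic $\Gamma_v$. Ferrari and Occelli \cite{FO} showed that for $\tau\in(0,1)$ the limit
\[
\rho(\tau)=\lim_{n\to\infty}n^{-2/3}\Cov(X_{\lfloor\tau n\rfloor},X_n)
\]
exists. The temporal covariance exponent is $\chi=\lim_{\tau\to0}\log\rho(\tau)/\log\tau$.

\begin{maintheorem}\label{t:main}
There are constants $0<c<C<\infty$ such that
\[
c\,\tau^{4/3}\le\rho(\tau)\le C\,\tau^{4/3}\qquad\text{for all }\tau\in(0,1/2].
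\]
In particular, $\chi$ exists and equals $4/3$.
\end{maintheorem}

Each of the two bounds has a version for finite $n$.

\begin{theorem}[Upper bound]\label{t:upper}
There is an absolute constant $C_1$ such that, for every $\delta\in(0,1/2)$, all $n\ge n_0(\delta)$ and all integers $r\in[\delta n,n/2]$,
\[
\Cov(X_r,X_n)\le C_1(r/n)^{4/3}n^{2/3}.
\]
\end{theorem}

\begin{theorem}[Lower bound]\label{t:lower}
There is an absolute constant $C_2>0$ such that, for every $\delta\in(0,1/2)$, all $n\ge n_0(\delta)$ and all integers $r\in[\delta n,n/2]$,
\[
\Cov(X_r,X_n)\ge C_2(r/n)^{4/3}n^{2/3}.
\]
\end{theorem}

The identity $\chi=4/3$ and Theorem \ref{t:lower} are due to \cite{BGZ}. The upper bound there holds in the same range of $r$, with an extra factor $\exp(C(\log(n/r))^{5/6})$ that the authors expected to be removable. As far as we know, the bound without a correction factor is new.

\subsection{Background and earlier work}
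The droplet exponents were established in \cite{BG,FO} for exponential LPP and in \cite{CGH} for the KPZ equation. Diffusive random initial data are treated in \cite{BS}.

For flat data, the closest works are \cite{BGZ} and \cite{Shen}. The upper bound in \cite{BGZ} splits the covariance according to where a geodesic crosses $\L_r$, approximates the passage times by constrained ones, and applies the Radon--Nikodym estimate of Calvert, Hammond and Hegde \cite{CHH}. The lower bound builds barriers on both sides of a thin rectangle and bounds from below the variance of a passage time confined between them. Shen \cite{Shen} adapted the upper bound to the inverse-gamma polymer, with correction factor $\log^{100}(n/r)$. His proof avoids the Airy process and applies for all $r$ between a large constant and $n/2$. Ours, like that of \cite{BGZ}, needs $n$ to be large in terms of $\delta$.

The flat profile at a fixed time is now well understood. Basu, Busani and Ferrari \cite{BBF} found the decay rate of the Airy$_1$ covariance, and Pu \cite{Pu} showed that the Airy$_1$ process is associated. Its covariance has recently been expressed through coalescence probabilities \cite{GQX,Zhang}. Chen and Pu \cite{CP} bound the covariance at two fixed times and a large spatial separation, using mixing of the Airy$_1$ process. We need only association and a weak form of mixing, and we prove both.

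\section{Outline of the proof and the inputs}\label{s:outline}

Below, $c$ and $C$ are positive absolute constants that may change from line to line, and $\|\cdot\|_p$ is the $L^p$ norm.

\subsection{Results quoted from the literature}
Let $\cA$ be the Airy$_2$ process and $\cA_1$ an independent Airy$_1$ process. Put
\[
\cL(x)=\cA(x)-x^2,\qquad H(x)=2^{1/3}\cA_1(2^{-2/3}x),\qquad \sigma_n=2^{4/3}n^{1/3}.
\]
Both $\cA$ and $H$ are stationary and continuous. The variables $\cA(0)$ and $2^{2/3}H(0)$ have the GUE and GOE Tracy--Widom laws. These laws have finite exponential moments of every order, and their supports are unbounded above. We use four further facts.\footnote{Some of the references treat the weights at the two ends of a path differently. This changes the passage times in (F1)--(F3) by $O(\log n)$ in $L^4$, and so affects none of the statements.}

\noindent\textbf{(F1) Scaling limits} \cite{Jo,BP,BFPS,CFP}; see also \cite{FO,BB}. With $m=\lfloor x(2n)^{2/3}\rfloor$, as $n\to\infty$,
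\[
\sigma_n^{-1}\bigl(T_{(m,-m),\bn}-4n\bigr)\Rightarrow\cL(x),\qquad
H_n(x):=\sigma_n^{-1}\bigl(X_{\bn+(m,-m)}-4n\bigr)\Rightarrow H(x).
\]
The first limit is for each fixed $x$, and the second is in the sense of finite dimensional distributions.

\noindent\textbf{(F2) Moments} (\cite{LR}, through the random matrix identities in \cite{Jo,BGHK}). For all $n\ge1$,
\[
\|T_{\mathbf 0,\bn}-4n\|_4+\|X_n-4n\|_4\le Cn^{1/3}.
\]

\noindent\textbf{(F3) The variational formula} \cite[Section 2.1 and Theorem 2.2]{FO}. For $\tau\in(0,1)$ let
\[
Z_\tau=\max_{u\in\R}\bigl\{\tau^{1/3}H(\tau^{-2/3}u)+(1-\tau)^{1/3}\cL((1-\tau)^{-2/3}u)\bigr\}.
\]
Then $Z_\tau$ has the law of $H(0)$, and $\rho(\tau)=2^{8/3}\Cov(\tau^{1/3}H(0),Z_\tau)$. This is the result by which $\rho(\tau)$ exists. It concerns a fixed $\tau$ and gives no estimate as $\tau\to0$.

\noindent\textbf{(F4) Brownian domination} \cite[Theorem 3.1 and Lemma 2.6]{CH}. Let $a<b$. Given $\cL$ outside $(a,b)$, the restriction of $\cL$ to $[a,b]$ stochastically dominates a Brownian bridge of diffusivity $2$ from $\cL(a)$ to $\cL(b)$. Indeed, given also the lower curves of the parabolic Airy line ensemble, it is such a bridge conditioned to stay above the second curve, and this conditioning can only raise it.

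\subsection{Reduction to a deterministic profile}
Call $g:\R\to\R$ \emph{admissible} if it is continuous and $\limsup_{|x|\to\infty}g(x)/|x|<0$. For such $g$ and $j\in\Z$ define
\[
V_g=\sup_{x\in\R}\{H(x)+g(x)\},\qquad \Phi(g)=\Cov(H(0),V_g),\qquad \Delta_j(g)=\max_{\R}g-\max_{[j,j+1]}g.
\]
Lemma \ref{l:H} will show that $V_g\in L^2$, so that $\Phi(g)$ is well defined. For $\tau\in(0,1/2]$ put
\[
\eps=\Bigl(\frac{\tau}{1-\tau}\Bigr)^{2/3}\in(0,1],\qquad G(x)=\eps^{-1/2}\cL(\eps x).
\]
By Lemma \ref{l:osc}, $G$ is almost surely admissible. The substitution $u=\tau^{2/3}x$ gives $Z_\tau=\tau^{1/3}V_G$. Since $G$ is independent of $H$, conditioning on $G$ in (F3) yields
\begin{equation}\label{e:reduction}
\rho(\tau)=2^{8/3}\tau^{2/3}\,\E\,\Phi(G).
\end{equation}
As $\tau^{2/3}\le\eps\le2\tau^{2/3}$, Theorem \ref{t:main} amounts to the bounds $c\eps\le\E\,\Phi(G)\le C\eps$. The following routine lemma, proved in Appendix \ref{s:app}, takes us back to finite $n$.

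\begin{lemma}\label{l:uniform}
If $n_k\to\infty$ and $r_k/n_k\to\tau\in(0,1)$, then $n_k^{-2/3}\Cov(X_{r_k},X_{n_k})\to\rho(\tau)$.
\end{lemma}

Theorems \ref{t:upper} and \ref{t:lower} follow from the corresponding halves of Theorem \ref{t:main}, with $C_1=2C$ and $C_2=c/2$. Otherwise, a sequence of counterexamples with $n_k\to\infty$ would have a subsequence along which $r_k/n_k\to\tau\in[\delta,1/2]$, contradicting Lemma \ref{l:uniform}.

\subsection{The two bounds}
The underlying picture is that of \cite{FS,BGZ}. The covariance $\Phi(G)$ is of order one when $G$ peaks near the origin, which has probability of order $\eps$, and it is small otherwise. Both bounds rest on the estimate $\E e^{-\Delta_j(G)}\le C\eps$ for $|j|\le1/\eps$.

\noindent\textbf{Upper bound.} Association gives a union bound for covariances: an increasing variable has no larger covariance with a union of increasing events than the sum of its covariances with them. We apply this to the event $\{V_g>t\}$, split according to unit intervals, and integrate in $t$. The result is $\Phi(g)\le C\sum_je^{-|j|-\Delta_j(g)}$ for every admissible $g$. The union bound is in the spirit of Newman's inequalities \cite{New}.

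\noindent\textbf{Lower bound.} Association also lets us replace $H(0)$ by $(H(0)-s)_+$. When $H(0)$ is large, the inequality $V_g\ge H(0)+g(0)$ forces $V_g$ above its mean, as long as $\E V_g-g(0)$ is bounded. This observation takes the place of the barrier construction. Using the FKG inequality to discard part of a covariance is familiar from \cite{BG,BGZ}, and the restriction to an upper tail is close to the use of Hoeffding's identity in \cite{BBF}. To bring the peak of $G$ near the origin, we average over translates of $\cA$. That idea is taken from \cite[Section 3]{BGZ}.

\subsection*{Organisation of the paper}
Sections \ref{s:airy} and \ref{s:flat} contain the estimates for $\cL$ and $H$, respectively. The upper bound is proved in Section \ref{s:upper} and the lower bound in Section \ref{s:lower}.

\section{Near-maxima of the \texorpdfstring{Airy$_2$}{Airy2} process}\label{s:airy}

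The next proposition is our only quantitative estimate on the location of the maximum. Resampling arguments of this kind go back to \cite{CH,Ham}. Much stronger Brownian comparisons are known \cite{CHH,Dau}, but here (F4) suffices.

\begin{proposition}\label{p:near}
Let $f:\R\to\R$ be a deterministic $\ell$-Lipschitz function, let $\eps\in(0,1]$, and put $G^f(x)=\eps^{-1/2}(\cL+f)(\eps x)$. Then for every $j\in\Z$,
\[
\E\,e^{-\Delta_j(G^f)}\le C(1+\ell+\eps|j|)^4\,\eps .
\]
\end{proposition}

We first record a standard regularity estimate (compare \cite{DV1}). It shows in particular that $G^f$ is almost surely admissible.

\begin{lemma}\label{l:osc}
Let $O_\eps=\max_{[0,\eps]}\cL-\min_{[0,\eps]}\cL$. Then $\|O_\eps\|_4\le C\sqrt\eps$ for $\eps\in(0,1]$. Moreover, almost surely $\cA(x)=o(|x|)$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
Let $x,y\in[0,1]$, and choose $x'=x\pm1$ so that $y$ lies between $x$ and $x'$. By (F4), given $\cL(x)$ and $\cL(x')$, the increment $\cL(y)-\cL(x)$ dominates a Gaussian variable with mean $|x-y|(\cL(x')-\cL(x))$ and variance at most $2|x-y|$. Hence $\|(\cL(x)-\cL(y))_+\|_4\le C|x-y|^{1/2}$. Exchanging $x$ and $y$ gives the same bound for $\|\cL(x)-\cL(y)\|_4$. Summing the largest increments over the dyadic partitions of $[0,\eps]$, we get
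\[
\|O_\eps\|_4\le C\sum_{k\ge0}2^{k/4}(2^{-k}\eps)^{1/2}\le C\sqrt\eps .
\]
In particular $\max_{[0,1]}|\cA|$ is integrable. The last claim follows from stationarity and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:near}]
By stationarity of $\cA$, the process $(\cL+f)(j\eps+\cdot)$ has the law of $\cL+\tilde f$ for a function $\tilde f$ that is $(\ell+2\eps|j|)$-Lipschitz. So we may assume that $j=0$.

Fix $v\ge0$ and put $w=O_\eps+\ell\eps+v\sqrt\eps$. If $\Delta_0(G^f)\le v$, then $\cL+f$ nowhere exceeds its value at $0$, or its value at $\eps$, by more than $w$. Therefore both of the events
\begin{align*}
E_+&=\{\cL(\eps+x)-\cL(\eps)\le w+\ell x\ \text{ for all }x\in[0,1]\},\\
E_-&=\{\cL(-x)-\cL(0)\le w+\ell x\ \text{ for all }x\in[0,1]\}
\end{align*}
occur. By the reflection principle, a Brownian bridge of diffusivity $2$ from $0$ to $d$ on $[0,1]$ stays below the line $w+\ell x$ with probability
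\[
1-e^{-w(w+\ell-d)_+}\le w(w+\ell+|d|).
\]
Let $d_+=\cL(\eps+1)-\cL(\eps)$ and $d_-=\cL(-1)-\cL(0)$. The variables $w,d_+,d_-$ are determined by $\cL$ outside $(-1,0)\cup(\eps,\eps+1)$. Apply (F4) on $[\eps,\eps+1]$ and then on $[-1,0]$. This gives
\[
\P(E_+\cap E_-)\le\E\bigl[w^2(w+\ell+|d_+|)(w+\ell+|d_-|)\bigr].
\]
We have $\|d_\pm\|_4\le C$, and $\|w\|_4\le C(1+\ell+v)\sqrt\eps$ by Lemma \ref{l:osc}. H\"older's inequality now shows that
\[
\P(\Delta_0(G^f)\le v)\le C(1+\ell+v)^4\eps .
\]
Integrating against $e^{-v}\,dv$ over $[0,\infty)$ completes the proof.
\end{proof}

\section{Estimates on geodesics and the flat profile}\label{s:flat}

\subsection{Association and tails}
Call a random variable \emph{increasing} if it is an $L^2$ limit of non-decreasing functions of finitely many values of $H$.

\begin{lemma}\label{l:H}
The process $H$ has the following properties.
\begin{enumerate}
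\item[(i)] Any two increasing variables have non-negative covariance.
\item[(ii)] $\E\exp(\lambda\max_{[0,1]}H)<\infty$ for every $\lambda>0$.
\item[(iii)] If $g$ is admissible, then $V_g\in L^2$ is increasing, $\Phi(g)\ge0$, and
\begin{equation}\label{e:jensen}
\mu(g):=\E V_g\le\max_\R g+\log\sum_{j\in\Z}e^{-\Delta_j(g)}+C.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each $H_n(x)$ is a non-decreasing function of finitely many independent weights. By the Harris--FKG inequality, every vector $(H_n(x_1),\dots,H_n(x_p))$ is associated. Association is preserved by weak limits \cite{EPW}, and covariances are continuous in $L^2$.

(ii) We use a continuum version of an argument in \cite[Section 4]{BGZ}. Taking $\tau=1/2$ in (F3), we have
\[
\max_{[0,1]}H+\min_{[0,1]}\cL\le 2^{1/3}Z_{1/2}.
\]
The two terms on the left are independent and finite, and the right side has all exponential moments.

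(iii) By (ii) and stationarity,
\[
\E e^{V_g}\le\sum_j\E\exp\Bigl(\max_{[j,j+1]}H+\max_{[j,j+1]}g\Bigr)\le Ce^{\max g}\sum_je^{-\Delta_j(g)}<\infty .
\]
Also $V_g\ge H(0)+g(0)$. So $V_g\in L^2$, and Jensen's inequality gives \eqref{e:jensen}. Finally, $V_g$ is the monotone limit of maxima of $H+g$ over finite sets. It is therefore increasing, and $\Phi(g)\ge0$ by (i).
\end{proof}

\subsection{Decorrelation}
The next estimate is far from optimal; see \cite{BBF,CP}.

\begin{proposition}\label{p:mix}
If $d\ge0$ and the event $B$ is determined by $H$ on $[d,\infty)$, or by $H$ on $(-\infty,-d]$, then $|\Cov(H(0),\one_B)|\le Ce^{-2d}$.
\end{proposition}

It follows from a transversal fluctuation bound of a well-known type \cite{BSS}. We include a proof based on Ottaviani's stopping argument, which needs only (F1). A maximal inequality for passage times also appears in \cite{DV2}.

\begin{lemma}\label{l:tf}
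Let $k\ge1$, $m=\lfloor k(2r)^{2/3}\rfloor$ and $D=\{(x,y)\in\Z^2:x-y=2m\}$. Then
\[
\limsup_{r\to\infty}\P(\Gamma_{\br}\cap D\ne\emptyset)\le Ce^{-k^2}.
\]
\end{lemma}

\begin{proof}
Let $v_i=(i+m,i-m)$ be the point of $D$ on $\L_i$, and write $\sigma=\sigma_r$. By (F1), there is an absolute constant $b$ such that, for all large $r$,
\begin{equation}\label{e:half}
\P(T_{\mathbf 0,\bn}-4n\ge-b\sigma)\ge1/2\qquad\text{whenever }r\le n\le2r .
\end{equation}
Put $U=\max_{0\le i\le r}(X_{v_i}-4i)$ and $U'=\max_{0\le i\le r}(T_{v_i,\br}-4(r-i))$. We claim that for every $a\in\R$,
\begin{align}
\P(U\ge a\sigma)&\le2\,\P\bigl(X_{v_{2r}}-8r\ge(a-b)\sigma\bigr),\label{e:ott1}\\
\P(U'\ge a\sigma)&\le2\,\P\bigl(T_{v_{-r},\br}-8r\ge(a-b)\sigma\bigr).\label{e:ott2}
\end{align}
For \eqref{e:ott1}, split the event according to the first $i$ with $X_{v_i}-4i\ge a\sigma$. The $i$th part depends only on weights strictly below $\L_i$, so it is independent of $T_{v_i,v_{2r}}$. Now use \eqref{e:half} and $X_{v_{2r}}\ge X_{v_i}+T_{v_i,v_{2r}}$, and sum over $i$. For \eqref{e:ott2}, split according to the last $i$ with $T_{v_i,\br}-4(r-i)\ge a\sigma$. The $i$th part depends only on weights on or above $\L_i$, so it is independent of $T_{v_{-r},v_i}$. We conclude in the same way from $T_{v_{-r},\br}\ge T_{v_{-r},v_i}+T_{v_i,\br}$.

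If $\Gamma_\br$ meets $D$, then $X_r-4r\le U+U'$. In that case $U\ge k^2\sigma/8$, or $U'\ge-k^2\sigma/4$, or $X_r-4r\le-k^2\sigma/8$. By translation invariance and (F1) with $n=2r$,
\[
\sigma^{-1}(X_{v_{2r}}-8r)\Rightarrow2^{1/3}H(0),\qquad
\sigma^{-1}(T_{v_{-r},\br}-8r)\Rightarrow2^{1/3}\cA(0)-k^2/2 .
\]
So the upper limit in the lemma is at most
\[
2\,\P\bigl(2^{1/3}H(0)\ge k^2/8-b\bigr)+2\,\P\bigl(2^{1/3}\cA(0)\ge k^2/4-b\bigr)+\P\bigl(H(0)\le-k^2/8\bigr).
\]
This is at most $Ce^{-k^2}$, because $H(0)$ and $\cA(0)$ have all exponential moments.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:mix}]
We treat $[d,\infty)$, the other case being symmetric. We may assume that $d\ge2$. Take $k=d/2$ in Lemma \ref{l:tf}, and let $q_r=\P(\Gamma_\br\cap D\neq\emptyset)$. The reflection of $\br$ in $D$ is $v=\br+(2m,-2m)$. So with probability at least $1-2q_r$, neither $\Gamma_\br$ nor $\Gamma_v$ meets $D$.

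Two geodesics through a common vertex coincide below it, so geodesics do not cross. Hence, on this event, the geodesic to each point $\br+(m',-m')$ with $m'\ge2m$ stays in $\{x-y>2m\}$, while $\Gamma_\br$ stays in $\{x-y<2m\}$. Thus $H_r(0)$ and $(H_r(x))_{x\ge d}$ then agree with the versions in which paths are restricted to these two disjoint half-planes. The restricted versions are independent.

It follows that for $x_1,\dots,x_p\ge d$ and continuous functions $\psi_1,\psi_2$ with values in $[0,1]$,
\[
\bigl|\Cov\bigl(\psi_1(H_r(0)),\,\psi_2(H_r(x_1),\dots,H_r(x_p))\bigr)\bigr|\le4q_r .
\]
Let $r\to\infty$, and then approximate $\one_B$ in $L^1$ by variables of the form $\psi_2(H(x_1),\dots,H(x_p))$. We obtain $|\Cov(\psi_1(H(0)),\one_B)|\le Ce^{-d^2/4}$. Truncating $H(0)$ at $\pm d$ now gives
\[
|\Cov(H(0),\one_B)|\le Cde^{-d^2/4}+\E(|H(0)|-d)_+\le Ce^{-2d}.\qedhere
\]
\end{proof}

\section{The upper bound: proof of Theorem \ref{t:upper}}\label{s:upper}

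The upper bound comes from one inequality, valid for every deterministic profile.

\begin{proposition}\label{p:upper}
For every admissible $g$,
\[
\Phi(g)\le C\sum_{j\in\Z}e^{-|j|}e^{-\Delta_j(g)}.
\]
\end{proposition}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{t:upper} and of the upper bound in Theorem \ref{t:main}]
By Proposition \ref{p:upper}, and Proposition \ref{p:near} with $f=0$,
\[
\E\,\Phi(G)\le C\eps\sum_je^{-|j|}(1+|j|)^4\le C\eps .
\]
Now apply \eqref{e:reduction} and Lemma \ref{l:uniform}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:upper}]
Adding a constant to $g$ changes neither side, so assume that $\max g=g(z)=0$. Write $\Delta_j=\Delta_j(g)$ and $M_j=\max_{[j,j+1]}(H+g)$, and put
\[
\phi(t)=\Cov(H(0),\one_{\{V_g>t\}}),\qquad \phi_j(t)=\Cov(H(0),\one_{\{M_j>t\}}).
\]
By Fubini's theorem, $\Phi(g)=\int_\R\phi(t)\,dt$.

Let $N$ be the number of indices $|j|\le J$ with $M_j>t$. The variable $N-\one_{\{N\ge1\}}=(N-1)_+$ is increasing, as is each $\one_{\{M_j>t\}}$. By Lemma \ref{l:H}(i), $\phi_j(t)\ge0$ and $\Cov(H(0),\one_{\{N\ge1\}})\le\sum_{|j|\le J}\phi_j(t)$. Letting $J\to\infty$ gives
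\begin{equation}\label{e:union}
\phi(t)\le\sum_{j\in\Z}\phi_j(t).
\end{equation}

Next, $V_g\ge H(z)$ and $M_j\le\max_{[j,j+1]}H-\Delta_j$. By stationarity, Lemma \ref{l:H}(ii) and Markov's inequality, $\P(V_g\le t)\le Ce^{8t}$ and $\P(M_j>t)\le Ce^{-8(t+\Delta_j)}$ for all $t\in\R$. The Cauchy--Schwarz inequality and Proposition \ref{p:mix} therefore give
\[
\phi(t)\le Ce^{4t},\qquad \phi_j(t)\le Ce^{-4(t+\Delta_j)},\qquad \phi_j(t)\le Ce^{-2|j|}.
\]
For non-negative numbers we have $\min(a,\sum_jb_j)\le\sum_j\min(a,b_j)$. Combining this with \eqref{e:union}, and then bounding a minimum by a geometric mean, we get
\[
\phi(t)\le C\sum_j\min\bigl\{e^{4t},\,e^{-4(t+\Delta_j)},\,e^{-2|j|}\bigr\}
\le C\sum_je^{-|j|}\min\bigl\{e^{2t},\,e^{-2(t+\Delta_j)}\bigr\}.
\]
The integral of the last minimum over $t\in\R$ equals $e^{-\Delta_j}$.
\end{proof}

\section{The lower bound: proof of Theorem \ref{t:lower}}\label{s:lower}

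Recall that $\mu(g)=\E V_g$, where the expectation is over $H$ only. The functional $\mu$ is non-decreasing in $g$. Since $H$ is stationary, it does not change when the argument of $g$ is shifted. We need two propositions. The first is a criterion for $\Phi(g)$ to be of order one.

\begin{proposition}\label{p:criterion}
For every $s\in\R$ there are $\theta\in(0,1]$ and $\kappa>0$ with the following property. If $g$ is admissible and $\mu(g)\le g(x)+s$ for some $|x|\le\theta$, then $\Phi(g)\ge\kappa$.
\end{proposition}

The second concerns a version of $\cL$ in which the top of the parabola is flattened. Put
\[
\widehat\cL(x)=\cA(x)-(|x|-1)_+^2,\qquad \widehat G(x)=\eps^{-1/2}\widehat\cL(\eps x).
\]

\begin{proposition}\label{p:event}
There are absolute constants $p>0$ and $K$ such that, for every $\eps\in(0,1]$, the event
\[
\mathcal E=\Bigl\{\mu(\widehat G)\le\eps^{-1/2}\max_{[-1,1]}\cA+K\Bigr\}
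\]
has probability at least $p$.
\end{proposition}

We first show how these give the theorem.

\begin{proof}[Proof of Theorem \ref{t:lower} and of the lower bound in Theorem \ref{t:main}]
Let $\theta$ and $\kappa$ be given by Proposition \ref{p:criterion} with $s=K+1$. For $y\in[-1,1]$ define
\[
G_y(x)=\eps^{-1/2}\bigl(\cA(y+\eps x)-\eps^2x^2\bigr).
\]
Each $G_y$ has the law of $G$, by stationarity of $\cA$. Since $(|y+\eps x|-1)_+\le\eps|x|$, we have $G_y(x)\le\widehat G(x+y/\eps)$ for all $x$. Hence $\mu(G_y)\le\mu(\widehat G)$.

Suppose that $\mathcal E$ occurs, and let $z$ maximise $\cA$ on $[-1,1]$. If $y\in[-1,1]$ and $|y-z|\le\theta\eps$, then $x=(z-y)/\eps$ satisfies $|x|\le\theta$ and
\[
G_y(x)=\eps^{-1/2}\cA(z)-\eps^{3/2}x^2\ge\mu(\widehat G)-K-1\ge\mu(G_y)-s .
\]
So $\Phi(G_y)\ge\kappa$ for all such $y$, and they form an interval of length at least $\theta\eps$. As $\Phi$ is always non-negative,
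\[
2\,\E\,\Phi(G)=\E\int_{-1}^1\Phi(G_y)\,dy\ge p\,\kappa\,\theta\,\eps .
\]
Now apply \eqref{e:reduction} and Lemma \ref{l:uniform}.
\end{proof}

\subsection{Proof of Proposition \ref{p:criterion}}
Let $Y=(H(0)-s)_+$. Both $H(0)-Y=\min\{H(0),s\}$ and $V_g$ are increasing, so Lemma \ref{l:H}(i) gives $\Phi(g)\ge\Cov(Y,V_g)$. By hypothesis,
\[
V_g-\mu(g)\ge H(x)+g(x)-\mu(g)\ge H(x)-s .
\]
Since $Y\ge0$, it follows that
\[
\Phi(g)\ge\E\bigl[Y(V_g-\mu(g))\bigr]\ge\E\bigl[Y(H(x)-s)\bigr].
\]
The right side does not involve $g$. At $x=0$ it equals $\E Y^2$, which is positive because $H(0)$ is unbounded above. It is continuous in $x$: the process $H$ is continuous and stationary with all moments finite, hence continuous in $L^2$. Take $\kappa=\E Y^2/2$ and $\theta$ small enough.\qed

\subsection{Proof of Proposition \ref{p:event}}
Consider the event
\[
\mathcal N=\bigl\{\widehat\cL(x)+|x|\le\cL(0)\ \text{ for all }|x|\ge1\bigr\},
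\]
which does not depend on $\eps$. The supremum of $\widehat\cL(x)+|x|$ over $|x|\ge1$ is finite by Lemma \ref{l:osc}, and it is determined by $\cL$ outside $(-1,1)$. Given that information, (F4) shows that $\cL(0)$ exceeds any level with positive probability. So $p:=\P(\mathcal N)/2$ is positive.

Let $S=\sum_je^{-\Delta_j(\widehat G)}$. We claim that $\E[S\one_{\mathcal N}]\le C$. The function $\widehat\cL-\cL=x^2-(|x|-1)_+^2$ is $2$-Lipschitz. By Proposition \ref{p:near}, each of the at most $5/\eps$ terms with $|j|\le1+1/\eps$ has expectation at most $C\eps$. For the other terms, note that $\widehat\cL(0)=\cL(0)$, so that $\Delta_j(\widehat G)\ge\sqrt\eps\,(|j|-1)$ on $\mathcal N$. Their sum on $\mathcal N$ is thus at most
\[
2\sum_{i\ge1/\eps}e^{-i\sqrt\eps}\le C\eps^{-1/2}e^{-1/\sqrt\eps}\le C .
\]
This proves the claim.

By Markov's inequality, there is an absolute constant $K'$ such that $\mathcal N\cap\{S\le K'\}$ has probability at least $p$. On this event $\widehat\cL$ attains its maximum in $[-1,1]$, where it equals $\cA$. So \eqref{e:jensen} gives
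\[
\mu(\widehat G)\le\eps^{-1/2}\max_{[-1,1]}\cA+\log K'+C,
\]
and we may take $K=\log K'+C$.\qed

\appendix

\section{From the limit to finite \texorpdfstring{$n$}{n}}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:uniform}]
Write $n=n_k$, and let $r\le r'$ be the two numbers $r_k$ and $\lfloor\tau n\rfloor$ in order. Then $r'-r=o(n)$. Put
\[
Y=X_{r'}-X_r-4(r'-r),\qquad W=T_{\br,\br'}-4(r'-r).
\]
By the definition of $\rho$, it suffices to show that $\Cov(Y,X_n)=o(n^{2/3})$.

Concatenating paths gives $Y\ge W$, so $\E|Y|\le\E Y+2\E|W|$. By (F2), $\E|W|\le C(r'-r)^{1/3}=o(n^{1/3})$. By (F1) and (F2), $\E X_i=4i+(\E H(0)+o(1))\sigma_i$ as $i\to\infty$, so $\E Y=o(n^{1/3})$ as well. Thus $\|Y\|_1=o(n^{1/3})$, while $\|Y\|_4\le Cn^{1/3}$ by (F2). Therefore
\[
|\Cov(Y,X_n)|\le\|Y\|_2\,\|X_n-4n\|_2\le Cn^{1/3}\|Y\|_1^{1/3}\|Y\|_4^{2/3}=o(n^{2/3}).\qedhere
\]
\end{proof}

\end{document}
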